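\documentclass[english]{amsart}
\usepackage{amsmath,amssymb}

\newcommand\cO{{\mathcal O}}
\newcommand\cF{{\mathcal F}}
\newcommand\bC{{\mathbb C}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\dbar{\overline\partial}
\let\ol=\overline
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Fiber spaces over abelian varieties and Stokes' formula]{Algebraic fiber spaces over abelian varieties\\ and Stokes' formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

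\begin{abstract}
We give a short proof of the theorem of Cao and P\u aun on the Kodaira dimension of klt pairs fibered over an abelian variety. The theory of singular metrics on direct images is replaced by Stokes' formula and Serre duality on one cyclic cover.
\end{abstract}
\maketitle

\section{Introduction}

\noindent Consider an algebraic fiber space $p:X\to Y$, that is, a surjective morphism with connected fibers between complex projective manifolds, and let $F$ be its generic fiber. Iitaka conjectured that
\begin{equation}\label{iitaka}
\kappa(X)\geq \kappa(Y)+\kappa(F).
\end{equation}
The purpose of this article is to give a simple proof of the logarithmic form of \eqref{iitaka} over an abelian variety, which is due to J.~Cao and M.~P\u aun \cite{CP17}.

\begin{theorem}\label{main}
Let $A$ be an abelian variety and let $p:X\to A$ be an algebraic fiber space with generic fiber $F$. For every effective $\bQ$-divisor $\Delta$ such that $(X,\Delta)$ is klt, we have
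$$\kappa(K_X+\Delta)\geq \kappa(K_F+\Delta_F),\qquad \Delta_F:=\Delta|_F.$$
\end{theorem}

As usual, a \emph{generic} point is one outside a countable union of proper closed subvarieties.
\smallskip

Let us first describe the existing proofs. For $\Delta=0$ and $\dim A=1$ the result is Kawamata's \cite{Kaw82}. The proof in \cite{CP17} combines the positivity of singular Hermitian metrics on $p_\star(mK_X+m\Delta)$, Viehweg's fiber products, and finite generation of canonical rings. The simplest proof we know of, and the closest to ours, is that of Hacon, Popa and Schnell \cite{HPS18}, which is written for $\Delta=0$; for klt pairs see also \cite{Wan19}, \cite{Jia20}. Building on work of Chen and Hacon \cite{CH02}, \cite{Hac04}, they reduce to the case of Kodaira dimension zero. There, generic vanishing shows that the direct image is a successive extension of trivial line bundles. The real difficulty is to prove that these extensions split. For this they use the Ohsawa--Takegoshi theorem with sharp constant, the Narasimhan--Simha metric, the positivity theorem of P\u aun--Takayama, and the flatness criterion of Cao--P\u aun.

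Recent preprints of OpenAI \cite{Ope26a}, \cite{Ope26b} treat \eqref{iitaka} and its orbifold version over an arbitrary base, and Fu--Xiao \cite{FX26} give an analytic variant. The arguments of \cite{Ope26a} and \cite{FX26} go through degenerations of Hodge structures, a canonical bundle formula, and subadditivity for fibers of log general type.
\smallskip

\noindent We keep the algebraic reduction of \cite{HPS18}. All of its analytic part is replaced by a direct proof of the following statement.

\begin{theorem}\label{inj}
Let $X$ be a projective manifold and let $(X,\Delta)$ be a klt pair with $\kappa(K_X+\Delta)=0$. Let $m\geq1$ be an integer such that $m\Delta$ is integral, and let $s$ be a non-zero section of $L:=m(K_X+\Delta)$. Then multiplication by $s$ is an injective map
$$H^1(X,\cO_X)\to H^1(X,L).$$
\end{theorem}

Here is the idea. A class $[\ol\alpha]$ in the kernel gives a function $w$, with poles along $(s=0)$, such that $\dbar w=\ol\alpha$. On a cyclic cover, $\omega=s^{1/m}$ is a holomorphic form of top degree $n$. An integration by parts shows that $\alpha\wedge\beta=0$ for each holomorphic $(n-1)$-form $\beta$ with the same character as $\omega$. By Serre duality, all the forms $w^k\omega$ are then smooth. So $w$ has no poles after all, and $\alpha=0$.

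Taking roots of pluricanonical forms is a classical device, cf.\ \cite{Kaw81}, \cite{EV92}, and the induction on $k$ is modeled on the vanishing of higher obstructions due to Green and Lazarsfeld \cite{GL91}. The statement of Theorem~\ref{inj} can also be deduced from the splitting obtained by metric methods. What is new, as far as we know, is its elementary proof, and above all the integration by parts in Claim~\ref{wedge}.

Apart from textbook material, we quote only Theorems~\ref{gv} and~\ref{torsion} below. They are the klt versions of the two algebraic inputs of \cite{HPS18}. They do not depend on \cite{CP17} or on metrics on direct images, and their conclusions do not force the splitting (Remark~\ref{example}).
\medskip

\noindent Section two contains these two results and the construction of the cover. Theorem~\ref{inj} is proved in section three and Theorem~\ref{main} in section four. Section five consists of two remarks.

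\section{Generic vanishing and cyclic covers: a few tools}

\noindent Throughout the article $X$ is a connected projective manifold of dimension $n$, and $\Delta$ is an effective $\bQ$-divisor such that $(X,\Delta)$ is klt. We write
$$L:=m(K_X+\Delta),$$
where $m\geq1$ is an integer such that $m\Delta$ is integral. If $\delta$ is a local equation of $m\Delta$, the klt condition says that $|\delta|^{-2/m}$ is locally integrable.

\subsection{Direct images on abelian varieties}
For a coherent sheaf $\cF$ on an abelian variety $A$, set
$$V^i(\cF):=\{P\in\Pic^0(A): H^i(A,\cF\otimes P)\neq0\}.$$
The sheaf $\cF$ is a \emph{GV-sheaf} if $\codim V^i(\cF)\geq i$ for all $i$. It is \emph{unipotent} if it has a filtration $0=\cF_0\subset\cF_1\subset\dots\subset\cF_r=\cF$ with $\cF_j/\cF_{j-1}\simeq\cO_A$ for all $j$.

\begin{theorem}\label{gv}
Let $f:X\to A$ be a morphism to an abelian variety. Then $f_\star L$ is a GV-sheaf. Consequently:
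\begin{enumerate}
\item[(a)] if $V^0(f_\star L)=\emptyset$, then $f_\star L=0$;
\item[(b)] if $V^0(f_\star L)=\{\cO_A\}$, then $f_\star L$ is unipotent.
\end{enumerate}
\end{theorem}

The first assertion is due to Popa and Schnell \cite[Variant 5.5]{PS14}, who derive it from vanishing theorems of Koll\'ar type. Properties (a) and (b) hold for every GV-sheaf, by Hacon \cite[Cor.~3.2]{Hac04} and Mukai \cite{Muk81}; see \cite[\S7]{HPS18}, in particular Proposition 7.5 there.

\begin{theorem}[\cite{Shi16}]\label{torsion}
Let $f:X\to A$ be a morphism to an abelian variety. Then $V^0(f_\star L)$ is a finite union of translates of abelian subvarieties of $\Pic^0(A)$ by torsion points. In particular, torsion points are dense in $V^0(f_\star L)$.
\end{theorem}

This is the log pluricanonical form of Simpson's theorem \cite{Sim93}, to which it is reduced by a covering argument; see also \cite{CH04} and \cite[\S1]{CKP12}.

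\subsection{The root of a pluricanonical form}\label{cover}
Let $s$ be a non-zero section of $L$. We view it as a meromorphic $m$-canonical form, so that in local coordinates
$$s=\frac{u}{\delta}\,(dx_1\wedge\dots\wedge dx_n)^{\otimes m}$$
with $u$ holomorphic. Let $X^0$ be the complement of $\Supp\Delta$ and of the zero divisor $(u=0)$ of $s$, and set
$$Y^0:=\{(x,\xi): x\in X^0,\ \xi\in K_{X}|_x,\ \xi^{\otimes m}=s(x)\}.$$
This is an \'etale cover of $X^0$, possibly disconnected. The group $\mu_m$ of $m$-th roots of unity acts on it by $\zeta\cdot(x,\xi)=(x,\zeta\xi)$, with quotient $X^0$. We take an equivariant log resolution of the normalization of $X$ in $Y^0$, cf.\ \cite[Chapter 3]{Kol07}. This gives a projective manifold $Y\supset Y^0$ to which the action and the map to $X$ extend, and such that $B:=Y\setminus Y^0$ is a simple normal crossing divisor. Functions and forms on $X$ will be pulled back to $Y$ without change of notation.

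A form $\eta$ on $Y$ or on $Y^0$ has \emph{weight} $j\in\mathbb Z/m$ if $\zeta^\star\eta=\zeta^j\eta$ for all $\zeta\in\mu_m$. Every form is the sum of its components of the various weights, and this decomposition commutes with $\dbar$.

Let $\omega$ be the tautological $n$-form on $Y^0$, whose value at $(x,\xi)$ is the pull-back of $\xi$. It is holomorphic, nowhere zero, and of weight one. Locally we have
\begin{equation}\label{volume}
|\omega|^2=|u/\delta|^{2/m}\,|dx_1\wedge\dots\wedge dx_n|^2 .
\end{equation}
Since $(X,\Delta)$ is klt, $\omega$ is square integrable. Hence \emph{$\omega$ extends to a holomorphic form on $Y$.}

\section{An injectivity result}

\noindent In this section we prove Theorem~\ref{inj}. We assume that $\kappa(L)=0$, so that
\begin{equation}\label{rigid}
H^0(X,kL)=\bC\cdot s^k\qquad\text{for all }k\geq1,
\end{equation}
and we keep the notation of \S\ref{cover}. Fix smooth Hermitian metrics on $Y$ and on $L$. We call a smooth form $\eta$ on $Y^0$ \emph{moderate} if $|s|^N\eta$ is bounded for some integer $N\geq0$. Forms which are smooth on $Y$ are moderate, and so are sums and products of moderate forms.

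The hypothesis on the Kodaira dimension is used only through the next lemma.

\begin{lemma}\label{const}
A moderate holomorphic $n$-form of weight one on $Y^0$ is a constant multiple of $\omega$.
\end{lemma}

\begin{proof}
Write the form as $h\omega$. The function $h$ is holomorphic and $\mu_m$-invariant, so it is defined on $X^0$. For some $N$ the form $|s|^Nh\omega$ is bounded, hence square integrable. By \eqref{volume}, the function $|h|^2|u|^{2N}|u/\delta|^{2/m}$ is locally integrable on $X$. As $u$ and $\delta$ are locally bounded, $|hu^{N+1}|^2$ is locally integrable as well. Therefore $hs^{N+1}$ extends to a holomorphic section of $(N+1)L$, and $h$ is constant by \eqref{rigid}.
\end{proof}

We also need Stokes' formula in the following standard form.

\begin{lemma}\label{stokes}
Let $\Phi$ be a smooth $(2n-1)$-form on $Y^0$. If $\Phi$ and $d\Phi$ are bounded, then $\int_{Y^0}d\Phi=0$.
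\end{lemma}

\begin{proof}
Choose smooth functions $0\leq\rho_\varepsilon\leq1$ which vanish near $B$, are equal to $1$ outside the $\varepsilon$-neighborhood of $B$, and satisfy $|d\rho_\varepsilon|=O(1/\varepsilon)$. This neighborhood has volume $O(\varepsilon^2)$, so $\int\rho_\varepsilon\, d\Phi=-\int d\rho_\varepsilon\wedge\Phi=O(\varepsilon)$. Now let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{inj}]
By Hodge theory, any class in $H^1(X,\cO_X)$ is represented by $\ol\alpha$, where $\alpha$ is a holomorphic $1$-form. Suppose that the class is in the kernel. Then $\ol\alpha\otimes s=\dbar v$ for a smooth section $v$ of $L$, and the function $w:=v/s$ on $X^0$ satisfies
\begin{equation}\label{w}
\dbar w=\ol\alpha,\qquad \partial\ol w=\alpha,\qquad \dbar\partial w=-\partial\ol\alpha=0.
\end{equation}
In particular $\partial w$ is a holomorphic $1$-form on $X^0$. Near each point of $X$, the function $w$ is a smooth function divided by $u$, so $|s|w$ and $|s|^2\partial w$ are bounded. Thus $w$ and $\partial w$ are moderate on $Y^0$, and they have weight zero. We have to show that $\alpha=0$.

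\begin{claim}\label{wedge}
For every holomorphic $(n-1)$-form $\beta$ of weight one on $Y$, we have $\alpha\wedge\beta=0$.
\end{claim}

By Lemma~\ref{const} there are \emph{constants} $b$ and $c$ such that
$$\partial w\wedge\beta=b\,\omega,\qquad \alpha\wedge\beta=c\,\omega.$$
Fix a smooth compactly supported function $\chi:\bC\to\bC$ such that $\chi(z)=\ol z$ near $0$. For $R>0$ consider the $(n-1,n)$-form
$$\Phi_R:=R\,\chi(w/R)\,\beta\wedge\ol\omega$$
on $Y^0$. The forms $\beta$ and $\omega$ are closed, being holomorphic on the projective manifold $Y$. For reasons of type, only the $(1,0)$-part of the differential of $\chi(w/R)$ contributes to $d\Phi_R$. So \eqref{w} gives
$$d\Phi_R=\Big(b\,\frac{\partial\chi}{\partial z}(w/R)+c\,\frac{\partial\chi}{\partial\ol z}(w/R)\Big)\,\omega\wedge\ol\omega .$$
Both $\Phi_R$ and $d\Phi_R$ are bounded, hence $\int_{Y^0}d\Phi_R=0$ by Lemma~\ref{stokes}. The function in parentheses is bounded independently of $R$, and it tends to $c$ at each point of $Y^0$ as $R\to\infty$. By dominated convergence we get $c\int_Y\omega\wedge\ol\omega=0$. Thus $c=0$, and the claim is proved.

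\begin{claim}\label{powers}
For every $k\geq0$, the form $w^k\omega$ extends to a smooth form on $Y$.
\end{claim}

We know this for $k=0$. Assume it for some $k$. Then
$$\gamma:=\dbar(w^{k+1}\omega)=(k+1)\,\ol\alpha\wedge w^k\omega$$
extends to a smooth $\dbar$-closed $(n,1)$-form of weight one on $Y$. We have
$$\int_Y\gamma\wedge\ol\beta=0\qquad\text{for all }\beta\in H^0(Y,\Omega_Y^{n-1}).$$
Indeed, if $\beta$ has weight one, the integrand vanishes by Claim~\ref{wedge}. If $\beta$ has weight $j\neq1$, the integrand has weight $1-j\neq0$, so its integral is zero.

By Hodge theory the forms $\ol\beta$ represent all the classes in $H^{n-1}(Y,\cO_Y)$, which is the Serre dual of $H^1(Y,K_Y)$. Hence $\gamma=\dbar\eta$ for a smooth $(n,0)$-form $\eta$ on $Y$, and we may replace $\eta$ by its component of weight one. The form $w^{k+1}\omega-\eta$ on $Y^0$ is then holomorphic, moderate and of weight one. By Lemma~\ref{const} it is a constant multiple of $\omega$. So $w^{k+1}\omega$ extends smoothly, which proves the claim.
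\medskip

We can now conclude. On a small ball in $Y$ write $\alpha=d\psi$ with $\psi$ holomorphic. The function $g:=w-\ol\psi$ is holomorphic outside $B$. By Claim~\ref{powers} and the binomial formula, $g^k\omega$ extends smoothly, hence holomorphically, across $B$ for every $k$. Taking $k=1$ we see that $g$ is meromorphic, and letting $k\to\infty$ we see that it has no pole. Thus $w$ extends to a smooth function on the compact manifold $Y$. It is pluriharmonic by \eqref{w}, hence locally constant. Therefore $\ol\alpha=\dbar w=0$.
\end{proof}

\section{Proof of the main theorem}

\noindent We follow the scheme of \cite[\S\S4--5]{HPS18}, with Theorem~\ref{inj} in place of the results on metrics.

\subsection{The Kodaira dimension of the pair is zero}

\begin{proposition}\label{trivial}
Assume that $\kappa(K_X+\Delta)=0$ and that $L$ has a non-zero section $s$. Let $a:X\to T:=\Alb X$ be the Albanese map. Then $s$ defines an isomorphism $\cO_T\to a_\star L$.
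\end{proposition}

\begin{proof}
Set $\cF:=a_\star L$, so that $H^0(T,\cF)=\bC\cdot s$. Recall that $a^\star$ identifies $\Pic^0(T)$ with $\Pic^0(X)$, and $H^1(T,\cO_T)$ with $H^1(X,\cO_X)$.

Let $P\in V^0(\cF)$ be a point of finite order $d$, and let $t$ be a non-zero section of $L+a^\star P$. By \eqref{rigid}, the section $t^d$ of $dL$ is proportional to $s^d$. So $t$ and $s$ have the same divisor, and $P$ is trivial. Theorem~\ref{torsion} now gives $V^0(\cF)=\{\cO_T\}$, and $\cF$ is unipotent by Theorem~\ref{gv}(b).

The first step $\cF_1\simeq\cO_T$ of the filtration is generated by a global section of $\cF$, hence by $s$. Since $H^0(T,\cF_1)=H^0(T,\cF)$, we have an exact sequence
$$0\to H^0(T,\cF/\cF_1)\to H^1(T,\cO_T)\xrightarrow{\ s\ }H^1(T,\cF).$$
The composition of the last arrow with the natural map $H^1(T,a_\star L)\to H^1(X,L)$ is the map of Theorem~\ref{inj}, which is injective. Thus $\cF/\cF_1$ has no non-zero section. As it is unipotent, it is zero.
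\end{proof}

\begin{corollary}\label{bounded}
Under the same hypotheses, let $f:X\to A$ be any morphism to an abelian variety, and let $H$ be a generic fiber of $X\to f(X)$, possibly disconnected. Then $h^0(H,kL|_H)$ is independent of $k\geq1$.
\end{corollary}

\begin{proof}
Write $f=q\circ a$ with $q:T\to A$. By Proposition~\ref{trivial} applied to $kL$, we have $f_\star(kL)\simeq q_\star\cO_T$ for all $k\geq1$. By generic base change, $h^0(H,kL|_H)$ is the rank of this sheaf on $f(X)$.
\end{proof}

\subsection{The Kodaira dimension of the pair is arbitrary}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $\kappa(K_F+\Delta_F)\geq0$. Then $p_\star L\neq0$ for a suitable $m$. The set $V^0(p_\star L)$ is non-empty by Theorem~\ref{gv}(a), so it contains a torsion point $P$ by Theorem~\ref{torsion}. A suitable power of a non-zero section of $L+p^\star P$ is a section of a multiple of $L$. Hence $\kappa(K_X+\Delta)\geq0$.

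Let $\nu:X'\to X$ be a log resolution of $(X,\Delta)$ on which the Iitaka fibration of $K_X+\Delta$ becomes a morphism. We can write
$$K_{X'}+\Delta'=\nu^\star(K_X+\Delta)+E,$$
where $\Delta'$ is effective, $(X',\Delta')$ is klt, and $E$ is effective and exceptional. Passing to $(X',\Delta')$ does not change the sections of sufficiently divisible multiples of $K_X+\Delta$, and it does not decrease $\kappa(K_F+\Delta_F)$. So we may assume that the Iitaka fibration is a morphism
$$\varphi:X\to Z,\qquad \dim Z=\kappa(K_X+\Delta).$$
We choose $m$ such that $L$ has a non-zero section. If $G$ is a generic fiber of $\varphi$, then $(G,\Delta|_G)$ is klt, and $L|_G=m(K_G+\Delta|_G)$ has a non-zero section and Iitaka dimension zero \cite[Thm 5.10]{Uen75}.

For $x\in X$, let $H_x$ be the fiber through $x$ of $(p,\varphi):X\to A\times Z$. For each $k\geq1$, the number $h^0(H_x,kL|_{H_x})$ takes a constant value $r_k$ on a dense Zariski open set $X_k\subset X$. Generic fibers $F$ of $p$ and $G$ of $\varphi$ meet every $X_k$, and the fibers of $p|_G$ and of $\varphi|_F$ are of the form $H_x$. So $r_k$ is the number of independent sections of $kL$ on a generic fiber of either of the two maps
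$$p|_G:G\to p(G),\qquad \varphi|_F:F\to\varphi(F).$$
By Corollary~\ref{bounded} applied to the first map, $r_k$ is independent of $k$. Hence $L$ has Iitaka dimension at most zero on each component of a generic fiber of the second map. The easy addition formula \cite[Thm 5.11]{Uen75}, applied to the Stein factorization of $\varphi|_F$, gives
$$\kappa(K_F+\Delta_F)\leq\dim\varphi(F)\leq\dim Z=\kappa(K_X+\Delta),$$
which is the desired inequality.
\end{proof}

\section{Further remarks}

\begin{remark}
Kawamata's theorem \cite{Kaw81}, that the Albanese map of a manifold of Kodaira dimension zero is an algebraic fiber space, is an input of the reduction in \cite{HPS18}. We have not used it, and its known extension to klt pairs follows from Proposition~\ref{trivial}. Indeed, the isomorphism given there factors as $\cO_T\to a_\star\cO_X\hookrightarrow a_\star L$, so $a_\star\cO_X=\cO_T$.
\end{remark}

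\begin{remark}\label{example}
Serre's classical ruled surface shows what Theorem~\ref{inj} has to exclude. Let $\mathcal E$ be the non-split extension of $\cO_A$ by $\cO_A$ on an elliptic curve $A$. Let $p:X=\mathbb P(\mathcal E)\to A$ be the projection, and let $S$ be the unique member of $|\cO_X(1)|$, so that $K_X\sim-2S$. Take $\Delta=3S$, which is not klt, and $L=K_X+\Delta\sim S$.

Each sheaf $p_\star(kL)=\Sym^k\mathcal E$ is unipotent, with a one-dimensional space of sections. So it satisfies the conclusions of Theorems~\ref{gv} and~\ref{torsion}. Nevertheless $\kappa(K_X+\Delta)=0$, while $\kappa(K_F+\Delta_F)=1$. Here the class of the extension is killed by $s$, and the corresponding function $w$ does have a pole along $S$. The proof of Theorem~\ref{inj} fails because $\omega$ has a double pole along $S$, hence infinite volume.
\end{remark}

\end{document}
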